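# Elastoplastic waves with Armstrong–Frederick hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Armstrong–Frederick law of cyclic plasticity is a non-monotone hysteresis relation whose hardening modulus depends on the memory and degenerates under continued loading. Coupled with the momentum balance, it gives a quasilinear hyperbolic system whose solvability has been open. We combine a convexity estimate with a compactness argument in $L^1(\Omega;C[0,T])$ to construct global solutions without shocks, for large data and in every dimension $N\ge2$, provided the saturation value of the backstress is at most four times the yield stress. Above this ratio, plane waves can break in finite time. Uniqueness is not addressed.

## 1 Introduction

The hardening rule of Armstrong and Frederick [3] is the benchmark model for metals under cyclic loading, but it lies outside the existence theory of dynamic plasticity. That theory rests on monotonicity and covers, for example, perfect plasticity [2] and linear kinematic hardening (see [1] and its references). Brokate and Krejčí [4] proved that the Armstrong–Frederick law is well posed at a single material point. Chełmiński [5] studied approximations of the boundary value problem and left the passage to the limit in the constitutive law open. Later existence results modify the model. Francfort and Stefanelli [9] neglect inertia, rescale time, and regularize the dependence of the yield set on the backstress, see also [8]. Chełmiński, Neff, and Owczarek [6] add Cosserat effects. To our knowledge, there is no existence theorem for the original model with inertia in more than one space dimension.

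We consider the system
$$\dot v=\operatorname{div}\sigma+f,\qquad \nabla^sv=A\dot\sigma+\dot p,\tag{1.1}$$
$$\sigma^D=rn+b,\quad |n|\le1,\quad \dot\lambda\ge0,\quad(1-|n|)\dot\lambda=0,\quad\dot p=\dot\lambda n,\tag{1.2}$$
$$\dot b=R\dot p-\dot\lambda b.\tag{1.3}$$
Here $v$ is the velocity, $\nabla^s$ the symmetric gradient, $\sigma$ the stress with deviator $\sigma^D$, $p$ the plastic strain, $\lambda$ its accumulated length, and $b$ the backstress. The constant $r>0$ is the yield stress and $R>0$ is the saturation value of $|b|$. The mass density and the rate constant in (1.3) have been scaled to $1$. On a bounded Lipschitz domain $\Omega\subset\mathbb R^N$, $N\ge2$, we prescribe
$$v=w\ \text{ on }\partial\Omega\times(0,T),\qquad (v,\sigma,b,p,\lambda)(0)=(v_0,\sigma_0,b_0,0,0).\tag{1.4}$$

Our strategy comes from the work of Gavioli and Krejčí [10] on degenerate diffusion with a hysteresis-dependent coefficient. They differentiate the equation in time and use convexity of the hysteresis loops to bound the time derivative, a device which goes back to [11]. They then exchange the roles of space and time and prove compactness in $L^1(\Omega;C[0,T])$, where the hysteresis relation is stable.

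Both steps can be carried out for (1.1)–(1.4). The tensorial law (1.2)–(1.3) turns out to have the required convexity exactly when $R\le4r$. The second step needs a new argument, because there is no bound on $\nabla\sigma$ or $\nabla b$. We describe possible oscillations by a probability measure on trajectories at each point $x$, and prove that this measure is a Dirac mass.

Section 2 contains the definitions and the main Theorems 2.4 and 2.5. In Section 3 we introduce a viscous approximation, derive the convexity estimate, and prove compactness of the velocities. The measures on trajectories are constructed in Section 4 and shown to be trivial in Section 5. The proofs of the two theorems are completed in Sections 6 and 7.

## 2 Statement of the problem

Let $\mathbb S$ be the space of symmetric $N\times N$ matrices and $\mathbb D$ its trace-free subspace. A dot between two factors denotes the Euclidean scalar product, $a\odot e=\frac12(a\otimes e+e\otimes a)$, and $Y=r+R$.

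**Definition 2.1.** Let $\mathcal C$ be the set of continuous maps $X=(\sigma,b,p,\lambda):[0,T]\to\mathbb S\times\mathbb D\times\mathbb D\times\mathbb R$ such that $|p(t)-p(s)|\le\lambda(t)-\lambda(s)$ for $s<t$, with the uniform metric. We call $X\in\mathcal C$ an *AF trajectory* if $X\in W^{1,2}(0,T)$, $|b(0)|<R$, and (1.2)–(1.3) hold a.e.

Throughout the paper we write
$$\varepsilon=A\sigma+p,\qquad d=Rn-b,\qquad h=R-b\cdot n,\qquad\phi=\tfrac r2(|n|^2-1).$$
Thus $\dot b=\dot\lambda d$, and $h$ is the hardening modulus.

**Lemma 2.2.** *Every AF trajectory satisfies*
$$2R\ge h\ge R-|b|\ge(R-|b(0)|)e^{\lambda(0)-\lambda},\qquad|d|^2\le2Rh,\tag{2.1}$$
$$\dot\phi=n\cdot\dot\sigma-h\dot\lambda,\qquad\dot\sigma\cdot\dot p=h\dot\lambda^2,\qquad\sigma\cdot\dot p=(Y-h)\dot\lambda,\tag{2.2}$$
$$\int_s^t(\sigma-\sigma(s))\cdot\dot p\ \ge-\frac{V^2}R,\qquad\text{where }V=\int_s^t(|\dot b|+|\dot d|).\tag{2.3}$$

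*Proof.* We have $\frac{d}{dt}|b|\le\dot\lambda(R-|b|)$, which gives (2.1). Identities (2.2) follow by substitution, since $\dot\phi=0$ a.e. on $\{\phi=0\}$.

For (2.3), put $g=|b(s)|^2-|b|^2$. We have $(n-n(s))\cdot\dot p\ge0$, $R\dot p=\dot b+\dot\lambda b$, and $2b\cdot(b-b(s))\ge-g$. Hence the integral in (2.3) is at least $-\frac1{2R}\int_s^t\dot\lambda g$. Since $|b+d|=R$ where $\dot\lambda>0$,
$$\dot g+\dot\lambda g=\dot\lambda\big(|d|^2-R^2+|b(s)|^2\big)\le|\dot b||d|,\qquad g(s)=0.$$
Variation of constants yields $\int_s^t\dot\lambda g\le\min\{1,\lambda(t)-\lambda(s)\}\,V\,(V+\min_{[s,t]}|d|)$. This is at most $2V^2$, because $(\lambda(t)-\lambda(s))\min|d|\le V$. ∎

As $|\sigma^D|$ never exceeds $Y$, the strain may localize on slip surfaces, as in perfect plasticity [16]. For $\tau\in L^2(\Omega;\mathbb S)$ with $\operatorname{div}\tau\in L^2$, the power of $\tau$ on the localized strain rate is
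$$\mathcal W_t(\tau)=-\int_\Omega\Big((v-w)\cdot\operatorname{div}\tau+(A\dot\sigma+\dot p-\nabla^sw)\cdot\tau\Big)dx,$$
whenever $\dot p\cdot\tau$ is integrable.

**Hypothesis 2.3.** The compliance $A$ is a constant symmetric positive definite operator on $\mathbb S$. The data satisfy
$$f\in W^{1,1}(0,T;L^4(\Omega)),\quad w\in W^{2,1}(0,T;W^{1,2}(\Omega)),\quad v_0-w(0)\in W^{1,2}_0(\Omega),$$
$$\sigma_0,\ \operatorname{div}\sigma_0\in L^2(\Omega),\qquad\|b_0\|_{L^\infty(\Omega;\mathbb D)}<R,\qquad|\sigma_0^D-b_0|\le r\ \text{ a.e.}$$

**Theorem 2.4.** *Let Hypothesis 2.3 hold and let $R\le4r$. Then there exist*
$$v,\sigma,b\in W^{1,\infty}(0,T;L^2(\Omega)),\qquad p,\lambda\in W^{1,\infty}(0,T;L^1(\Omega))$$
*with the initial values (1.4), and a bounded weakly\* measurable family $\pi(t)$ of $\mathbb D$-valued measures on $\overline\Omega$, carried by one Lebesgue null set, such that:*

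*(i) $\dot v=\operatorname{div}\sigma+f$ in $L^\infty(0,T;L^2(\Omega))$;*

*(ii) $(\sigma,b,p,\lambda)(x,\cdot)$ is an AF trajectory for a.e. $x\in\Omega$;*

*(iii) for a.e. $t$, $\mathcal W_t(\tau)=\int_{\overline\Omega}\tau\cdot d\pi(t)$ for all $\tau\in C^1(\overline\Omega;\mathbb S)$;*

*(iv) for a.e. $t$, $\mathcal W_t(\sigma(t))=Y|\pi(t)|(\overline\Omega)$.*

By (iii), $\nabla^sv=A\dot\sigma+\dot p+\pi$ in $\Omega$, and $v=w$ on $\partial\Omega$ up to plastic slip. Condition (iv) is the flow rule for the slip, in the weak form customary in perfect plasticity: slip occurs only at the saturated stress $\sigma^D=Y\pi/|\pi|$. There are no shocks, since $\dot v$ and $\dot\sigma$ stay bounded in $L^2$.

The constant $4$ is the threshold for wave breaking. A *simple wave* in a unit direction $e$ is a $C^2$ curve $\lambda\mapsto(v,\sigma,b)$ with $|n|=1$ and $|b|<R$, together with a $C^1$ speed $c(\lambda)>0$, such that
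$$-cv'=\sigma'e,\qquad v'\odot e=-c(A\sigma'+n),\qquad b'=Rn-b.\tag{2.4}$$

**Theorem 2.5.** *If $R\le4r$, every simple wave has nonincreasing speed. If $R>4r$, there is a simple wave with strictly increasing speed. In that case (1.1)–(1.3) with $f=0$ has a locally Lipschitz plane wave solution in $\mathbb R^N\times[0,T)$ whose velocity and traction develop a jump across a hyperplane at time $T$.*

We make no claim about uniqueness, or about weaker solutions containing shocks when $R>4r$.

## 3 Viscous approximation

In Sections 3–6 we assume Hypothesis 2.3 and $R\le4r$. For $\kappa\in(0,1)$ we replace (1.2) by
$$z=\sigma^D-b-\kappa p,\quad n=\frac z{\max\{r,|z|\}},\quad\dot p=\kappa^{-2}(z-rn),\quad\dot\lambda=|\dot p|.\tag{3.1}$$
We still have $|n|\le1$, $\dot p=\dot\lambda n$, and $|n|=1$ where $\dot\lambda>0$. Hence (2.1) remains valid, while
$$\sigma^D=rn+b+\kappa p+\kappa^2\dot p.\tag{3.2}$$

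To solve this problem, take $g\in W^{1,\infty}(0,T;L^2(\Omega;\mathbb D))$ with $g(0)=0$, and solve (1.1), (1.3), (1.4) with $\dot p=g$, $\dot\lambda=|g|$. The linear system for $(v-w,\sigma)$ has a skew-adjoint generator in the energy norm, initial values in its domain, and a source in $W^{1,1}(0,T;L^2)$. Its solution therefore belongs to $C^1([0,T];L^2)$, and the energy identity holds both for the solution and for its time derivative. Equation (1.3) gives $|b|\le R$, and $\frac d{dt}|b_1-b_2|\le2R|g_1-g_2|$ for two inputs. Thus $g^*=\kappa^{-2}(z-rn)$ vanishes at $t=0$ and satisfies, in $L^2(\Omega)$-norms,
$$\|g_1^*-g_2^*\|(t)\le C_\kappa\int_0^t\|g_1-g_2\|,\qquad\|\dot g^*(t)\|\le C_\kappa\Big(1+\int_0^t\|\dot g\|\Big).$$
The Picard iterates starting from $g=0$ converge to a solution with $\ddot p\in L^\infty(0,T;L^2)$. Below, $C$ denotes constants independent of $\kappa$.

### 3.1 Convexity estimate

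**Lemma 3.1.** *The approximate solutions satisfy a.e.*
$$\dot\sigma\cdot\ddot p\ge\frac12\frac\partial{\partial t}\big((h+\kappa)\dot\lambda^2\big)+\Big(r-\frac R4\Big)\dot\lambda|\dot n|^2.$$

*Proof.* All terms vanish a.e. on $\{\dot\lambda=0\}$. On $\{\dot\lambda>0\}$ we have
$$n\cdot\dot n=0,\qquad\ddot p=\ddot\lambda n+\dot\lambda\dot n,\qquad\dot h=-h\dot\lambda-b\cdot\dot n.$$
Differentiating (3.2), we obtain
$$\dot\sigma\cdot\ddot p-\frac12\frac\partial{\partial t}\big((h+\kappa)\dot\lambda^2\big)=\kappa^2|\ddot p|^2+\frac{\dot\lambda}2\Big(2r|\dot n|^2-\dot\lambda\,b\cdot\dot n+h\dot\lambda^2\Big).$$
By (2.1),
$$\dot\lambda\,b\cdot\dot n=-\dot\lambda\,d\cdot\dot n\le\sqrt{2Rh}\,\dot\lambda|\dot n|\le h\dot\lambda^2+\tfrac R2|\dot n|^2,\tag{3.3}$$
and the assertion follows. ∎

The energy identity for the differentiated system is
$$\frac12\frac d{dt}\int_\Omega\big(|\dot v-\dot w|^2+A\dot\sigma\cdot\dot\sigma\big)+\int_\Omega\dot\sigma\cdot\ddot p=\int_\Omega\big((\dot f-\ddot w)\cdot(\dot v-\dot w)+\dot\sigma\cdot\nabla^s\dot w\big).$$
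At $t=0$ we have $\dot\lambda=0$, $\dot v=\operatorname{div}\sigma_0+f(0)$, and $A\dot\sigma=\nabla^sv_0$. Lemma 3.1, Gronwall's inequality, and (2.1) give, for all $t$,
$$\int_\Omega\big(|\dot v|^2+|\operatorname{div}\sigma|^2+|\dot\sigma|^2+|\dot b|^2+(h+\kappa)\dot\lambda^2\big)dx\le C.\tag{3.4}$$
Approximate solutions satisfy $\mathcal W_t=0$, so $\int_\Omega\sigma\cdot\dot p\le C$. By (3.2), $Y\dot\lambda\le\sigma\cdot\dot p+h\dot\lambda+\kappa|p|\dot\lambda$. Together with Korn's inequality, this yields
$$\|\dot\lambda(t)\|_{L^1}+\|\nabla^sv(t)\|_{L^1}+\sqrt\kappa\,\|v(t)\|_{W^{1,2}}\le C.\tag{3.5}$$

### 3.2 Compactness of the velocities

The bounds (3.4)–(3.5) alone would allow the kinetic energy to concentrate. We exclude this by showing that the failure of monotonicity is small on small sets.

We use the Calderón–Zygmund theorem [14, Chapters II–III] in the following form. A Fourier multiplier which is smooth and homogeneous of degree zero on $\mathbb R^N\setminus\{0\}$ is bounded on $L^s$ for $1<s<\infty$, maps $L^1$ to $L^{1,\infty}$, and has a smooth kernel away from the origin.

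**Proposition 3.2.** *The approximate velocities are relatively compact in $C([0,T];L^2(D))$ for every cube $D\Subset\Omega$.*

*Proof.* Put $\beta=1/(2N+5)$, $s=N/\beta$, and $\Delta_yv=v(\cdot+y)-v$. All norms are taken on fixed neighborhoods of $\overline D$ compactly contained in $\Omega$, and $|y|$ is small.

For a cutoff function $\varphi$ we have $\varphi v=\mathsf K*\nabla^s(\varphi v)$, with a kernel $\mathsf K$ which is smooth away from $0$ and homogeneous of degree $1-N$. By scaling, $\|\Delta_y\mathsf K\|_{L^{s'}(\mathbb R^N)}\le C|y|^{1-\beta}$. Hence, by (3.5),
$$\|\Delta_yv\|_{L^{s'}}\le C|y|^{1-\beta}.\tag{3.6}$$
The Laplacian of $\frac1N\operatorname{tr}\sigma$ equals $\operatorname{div}(\operatorname{div}\sigma)-\operatorname{div}\operatorname{div}\sigma^D$. So (3.2), (3.4), and interior elliptic estimates give a decomposition
$$\sigma=\sigma^1+\sigma^2+\sigma^3,\qquad\|\sigma^1\|_{L^s}+\|\sigma^2\|_{W^{1,2}}+\kappa^{-1/2}\|\sigma^3\|_{L^2}\le C,\qquad\sigma^3(0)=0.$$
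Here $\sigma^1$ comes from $rn+b$, $\sigma^3$ from $\kappa p+\kappa^2\dot p$, and $\sigma^2$ from $\operatorname{div}\sigma$ and the harmonic remainder. With (3.5)–(3.6), we obtain $\int|\Delta_y\sigma||\Delta_yv|\,dx\le C|y|^{1-\beta}$.

Since $\dot p$ is a monotone function of $z$ and $|b|\le R$, we also have
$$\int_0^t\Delta_y\sigma\cdot\Delta_y\dot p\ge-\int_0^t\big(h\dot\lambda+(h\dot\lambda)(\cdot+y)\big),$$
and the right-hand side is bounded in $L^2$. Let $\psi=\psi(x)\in[0,1]$ be Lipschitz and supported near $\overline D$. We apply $\Delta_y$ to (1.1) and test by $\psi\Delta_yv$ and $\psi\Delta_y\sigma$. The last two estimates, the decomposition of $\sigma_0$, and the $L^4$ bound on $f$ give
$$\int\psi|\Delta_yv(t)|^2dx\le C\big(|y|^2+|\operatorname{supp}\psi|^{1/4}+\|\nabla\psi\|_{L^\infty}|y|^{1-\beta}\big).\tag{3.7}$$

Fix $t$ and a large integer $k$. Divide $D$ into $2^{kN}$ equal cubes $D'$ of side $\ell$, and let $v^k$ be the piecewise average of $v(t)$. Let $o(D')$ be the mean of $|\Delta_yv(x,t)|$ over $x\in D'$ and $|y|\le\sqrt N\ell$. Then $|v^{k+1}-v^k|\le Co(D')$ on $D'$, and $\sum|D'|o(D')\le C\ell^{1-\beta}$ by (3.6).

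Let $O$ be the union of the cubes with $o(D')>1$, and put $\psi=(1-\ell^{2\beta-1}\operatorname{dist}(\cdot,O))^+$. Then $|\operatorname{supp}\psi|\le C\ell^{1-\beta-2N\beta}=C\ell^{4\beta}$. Jensen's inequality and (3.7) give $\sum_{D'\subset O}|D'|o(D')^2\le C\ell^\beta$. On the other cubes, $o^2\le o$. Hence $\|v^{k+1}-v^k\|_{L^2(D)}^2\le C\ell^\beta$, and
$$\|v(t)-v^k\|_{L^2(D)}\le C2^{-k\beta/2}$$
uniformly in $t$ and $\kappa$. The assertion now follows from (3.4) and the Arzelà–Ascoli theorem. ∎

## 4 Measures on trajectories

We first record that the constitutive law is stable under uniform convergence.

**Lemma 4.1.** *(a) Let $X_j$ solve (3.1), (1.3) with $\kappa_j\to0$, $p_j(0)=0$, $\lambda_j(0)=0$, and $\sup_j|b_j(0)|<R$. If*
$$I_j=|\sigma_j(0)|+\int_0^T\big(|\dot\sigma_j|^2+h_j\dot\lambda_j^2+\dot\lambda_j\big)dt$$
*is bounded, then $X_j$ is bounded in $W^{1,2}(0,T)$, and a subsequence converges uniformly to an AF trajectory.*

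*(b) Given $\sigma\in W^{1,2}(0,T;\mathbb S)$ and $b(0)$ with $|b(0)|<R$, $|\sigma^D(0)-b(0)|\le r$, there is an AF trajectory with these data on some interval $[0,t_1]$, $t_1>0$.*

*Proof.* (a) By (2.1), $h_j$ is bounded away from zero, which gives the $W^{1,2}$ bound. Along a subsequence, $X_j$ and $n_j$ converge uniformly and $\dot X_j$ converges weakly in $L^2$. Since $\kappa_j^2\dot p_j\to0$ in $L^2$, relations (1.2)–(1.3) hold in the limit.

(b) Solve the ordinary differential equations (3.1), (1.3) with the given $\sigma$. Then $(h+\kappa)\dot\lambda^2+\frac{\kappa^2}2\frac d{dt}\dot\lambda^2=\dot\sigma\cdot\dot p$. As long as $\lambda\le1$, this identity and (2.1) bound $\dot\lambda$ in $L^2$. Hence $\lambda\le1$ on an interval independent of $\kappa$, and (a) applies. ∎

Let now $v_j$ and $X_j:\Omega\to\mathcal C$ be the approximate solutions for a sequence $\kappa_j\to0$. We pass to subsequences without relabeling. We may assume that $v_j\to v$ as in Proposition 3.2, and that $\sigma_j(t)\rightharpoonup\bar\sigma(t)$ in $L^2$, together with the divergences, for every $t$.

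By (3.4)–(3.5), $|\{x:I_j(x)>L\}|\le C/L$. Lemma 4.1 and Prokhorov's theorem show that the images of Lebesgue measure under $x\mapsto(x,X_j(x))$ converge narrowly to $dx\otimes\nu_x$, where the $\nu_x$ are probability measures on $\mathcal C$. Related Young measures for rate-independent problems appear in [7]. We write $\mathsf E$ for integration with respect to $\nu_x$. Narrow convergence implies
$$\liminf_j\int_\Omega F(x,X_j(x))\,dx\ge\int_\Omega\mathsf EF(x,\cdot)\,dx\tag{4.1}$$
whenever $F$ is lower semicontinuous and the negative parts of $F(\cdot,X_j)$ are equi-integrable. In particular, $\bar\sigma=\mathsf E\sigma$, and for a.e. $x$
$$\mathsf E\int_0^T\big(|\dot\sigma|^2+|\dot b|^2+\dot\lambda\big)dt<\infty.\tag{4.2}$$

For each $i$, the closure of $\{X_j(x):j\ge i,\ I_j(x)\le L\}$ has limit measure at least $|\Omega|-C/L$. By Lemma 4.1, the intersection of these sets over $i$ consists of AF trajectories. Hence, for a.e. $x$, the measure $\nu_x$ is carried by AF trajectories, all starting at $(\sigma_0(x),b_0(x),0,0)$.

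By (3.5), we may further assume that, for every $t$,
$$\lambda_j(t)\,dx\overset*\rightharpoonup\mathsf E\lambda(t)\,dx+\Lambda(t),\qquad p_j(t)\,dx\overset*\rightharpoonup\mathsf Ep(t)\,dx+\Pi(t)$$
as measures on $\overline\Omega$, where $\Lambda$ and $\Pi$ are Lipschitz in $t$. Applying (4.1) to $\varphi(\lambda(t)-\lambda(s))-\tau\cdot(p(t)-p(s))$ with continuous $|\tau|\le\varphi$, we get
$$|\Pi(t)-\Pi(s)|\le\Lambda(t)-\Lambda(s)\qquad(s<t).\tag{4.3}$$
Let $\chi(x,t)$ be the Lebesgue density of $\Lambda(t)$ for rational $t$. For other $t$, define it as the supremum over smaller rational times.

From now on, $\|\cdot\|_s$ and $\langle\cdot,\cdot\rangle$ refer to $L^s(\nu_x)$ and $L^2(\nu_x)$. We put
$$\xi=\dot\sigma-\dot{\bar\sigma},\qquad\omega=Y-\max_t|\bar\sigma^D(t)|,$$
and note that $\omega>0$ by (2.1). The next statement collects what (1.1) says about $\nu_x$. The operator $Q$ is constructed in the spirit of Tartar's H-measures [15].

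**Proposition 4.2.** *For a.e. $x$ there is a symmetric nonnegative operator $Q$ on $L^2(\nu_x;\mathbb S)$ which is bounded on $L^2$ and on $L^4$, vanishes on constants, and has the following properties. For all $t$,*
$$\mathsf E\int_0^t(\sigma-\bar\sigma)\cdot\dot\varepsilon+\omega\chi(t)\le0.\tag{4.4}$$
*For a.e. $t$, all $G\in L^2(\nu_x;\mathbb S)$, and all rational $q\in(2,4)$,*
$$\langle A\xi,\xi\rangle+\mathsf E(h\dot\lambda^2)-\dot{\bar\sigma}\cdot\mathsf E\dot p\le2|\dot{\bar\sigma}|\dot\chi,\tag{4.5}$$
$$QA\xi=\xi,\tag{4.6}$$
$$\|QG\|_{q'}\le C_q[G]^{1-\theta}\big(\|G-\dot\varepsilon\|_1+\dot\chi\big)^\theta,\tag{4.7}$$
*where $[G]^2=\langle QG,G\rangle$ and $\theta=1-2/q$.*

*Proof.* **Step 1: the work inequalities.** Let $0\le\varphi\in C_c^\infty(\Omega)$, let $\bar\sigma_\eta$ be a mollification of $\bar\sigma$ in $x$, and put $\tau=\sigma-\bar\sigma_\eta$. For rational $s<t$ define
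$$F_1=\int_0^t\tau\cdot d\varepsilon,\qquad F_2=\int_s^t(\tau-\tau(s))\cdot d\varepsilon.$$
The elastic part of $F_1$ is understood as $[\frac12A\tau\cdot\tau]_0^t+\int_0^tA\tau\cdot\dot{\bar\sigma}_\eta$, and similarly for $F_2$. Both functionals are continuous on $\operatorname{supp}\varphi\times\mathcal C$. Along $X_j$, their elastic parts have equi-integrable negative parts. For the plastic parts, (3.2) gives
$$\int_0^t\sigma_j\cdot\dot p_j\ge Y\lambda_j(t)-\int_0^th_j\dot\lambda_j,\tag{4.8}$$
$$\int_s^t(\sigma_j-\sigma_j(s))\cdot\dot p_j\ge-\int_s^th_j\dot\lambda_j-\kappa_j^2\dot\lambda_j(s)\lambda_j(T).$$
By (3.4), $h_j\dot\lambda_j$ is bounded in $L^2$, and the last term tends to zero in $L^1(\Omega)$. Hence (4.1) applies to $\varphi(F_1-\omega_\eta\lambda(t))$ and $\varphi(F_2+o_\eta(\lambda(t)-\lambda(s)))$, where
$$\omega_\eta=Y-\max_{[0,T]}|\bar\sigma^D_\eta|\ge0,\qquad o_\eta=\max_{[s,t]}|\bar\sigma_\eta^D-\bar\sigma_\eta^D(s)|\le2Y.$$
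This gives
$$\int\varphi\,\mathsf EF_1\,dx+\int\varphi\,\omega_\eta\,d\Lambda(t)\le\lim_j\int\varphi F_1(x,X_j)\,dx,$$
$$\int\varphi\,\mathsf EF_2\,dx-\int\varphi\,o_\eta\,d(\Lambda(t)-\Lambda(s))\le\lim_j\int\varphi F_2(x,X_j)\,dx.$$
Since $\dot\varepsilon_j=\nabla^sv_j$, Proposition 3.2 shows that the first limit equals $-\int_0^t\int v\cdot\operatorname{div}(\varphi(\bar\sigma-\bar\sigma_\eta))$. It tends to zero with $\eta$, and so does the second. We let $\eta\to0$ and compare Lebesgue densities. This yields (4.4) and
$$\mathsf E\int_s^t\big(\sigma-\sigma(s)-\bar\sigma+\bar\sigma(s)\big)\cdot\dot\varepsilon\le\max_{[s,t]}|\bar\sigma-\bar\sigma(s)|\,(\chi(t)-\chi(s)).\tag{4.9}$$
By continuity, (4.4) extends to all $t$, and (4.9) to all continuity points $s<t$ of $\chi$.

Divide (4.9) by $(t-s)^2/2$ and let $t\downarrow s$. For a.e. $s$, all terms but the one containing $(\sigma-\sigma(s))\cdot\dot p$ converge, by (4.2) and Lebesgue differentiation. The remaining quotient converges to $h\dot\lambda^2$ on almost every trajectory. By (2.3), it is bounded below by $-\frac C{t-s}\int_s^t(|\dot\sigma|^2+|\dot b|^2)$, which converges in $L^1(\nu_x)$. Fatou's lemma gives (4.5).

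**Step 2: the operator $Q$.** For $k\ne0$ let $\mathbb S_k=\{\tau\in\mathbb S:\tau k=0\}$. For $G\in\mathbb S$, let $\mathcal Q(k)G$ be the unique $\tau\in\mathbb S_k$ with $A\tau-G\perp\mathbb S_k$. Then $\mathcal Q(k)$ is symmetric, and
$$\mathcal QA\mathcal Q=\mathcal Q,\qquad\mathcal Q(k)(a\odot k)=0,\qquad|\mathcal Q(k)A\tau-\tau|\le C|\tau k|/|k|.\tag{4.10}$$
We denote the corresponding Fourier multiplier also by $\mathcal Q$.

Choose a countable rational vector space $\mathcal F$ of bounded continuous maps $\mathcal C\to\mathbb S$ which is dense in $L^4$ for every Borel probability measure on $\mathcal C$. We include in it the rational constants and the truncations of $A\sigma(t)$ at integer levels, for rational $t$. For $G\in\mathcal F$ put $G_j=1_\Omega(G(X_j)-\mathsf EG)$, so that $G_j\overset*\rightharpoonup0$ in $L^\infty$.

If $\psi\in L^\infty$ vanishes on an open set $O\subset\Omega$, then
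$$\mathcal Q(\psi G_j)\to0\quad\text{in }L^2(O).\tag{4.11}$$
Indeed, the sequence converges pointwise in $O$ by smoothness of the kernel, and it is bounded in $L^4$.

By a diagonal argument, $F_j\cdot\mathcal QG_j$ converges weakly in $L^2(\Omega)$ to some $\mathsf B_x(F,G)$ for all $F,G\in\mathcal F$. For every ball $B\Subset\Omega$, (4.11) gives
$$\int_B\mathsf B_x(F,G)\,dx=\lim_j\int1_BF_j\cdot\mathcal Q(1_BG_j)\,dx.$$
Shrinking $B$, we see that for a.e. $x$ the form $\mathsf B_x$ is symmetric, nonnegative, and vanishes on constants, and that $|\mathsf B_x(F,G)|\le C\|F\|_{s'}\|G\|_s$ for $s=2,4$. We define $Q$ by $\langle F,QG\rangle=\mathsf B_x(F,G)$.

**Step 3: proof of (4.6).** Let $2B\Subset\Omega$, and take $\varphi\in C_c^\infty(2B;[0,1])$ equal to $1$ on $B$. For rational $t$, the fields $\tau_j=\varphi(\sigma_j-\bar\sigma)(t)$ tend weakly to zero and have bounded divergence in $L^2$. By (4.10) and Plancherel's theorem, $\mathcal QA\tau_j-\tau_j\to0$ in $L^2$. The truncations of $A\sigma_j(t)$ approximate it in $L^{4/3}$, uniformly in $j$. Using (4.11), we therefore get
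$$\int_B\langle A\sigma(t),QG\rangle\,dx=\lim_j\int A\tau_j\cdot\mathcal Q(1_BG_j)=\lim_j\int_B\tau_j\cdot G_j=\int_B\langle\sigma(t)-\bar\sigma(t),G\rangle\,dx.$$
Thus $QA\sigma(t)=\sigma(t)-\bar\sigma(t)$ for all $t$, and (4.6) follows by differentiation.

**Step 4: proof of (4.7).** For rational $s<t$ put $u_j=\int_s^tv_j$, and let $u_\eta$ be a mollification of $u=\int_s^tv$. By (4.10), $\mathcal Q$ annihilates $\nabla^s(\varphi(u_j-u_\eta))$. The weak $L^1$ estimate gives
$$\|\mathcal Q(\varphi G_j)\|_{L^{1,\infty}}\le C\int\Big(\varphi|G(X_j)-\nabla^su_j|+\varphi|\mathsf EG-\nabla^su_\eta|+|\nabla\varphi||u_j-u_\eta|\Big)dx.$$
We let $j\to\infty$ and then $\eta\to0$. For the first term, apply (4.1) to $\varphi\big(\lambda(t)-\lambda(s)-|G-\varepsilon(t)+\varepsilon(s)|\big)$. For the second, use (4.3). The third tends to zero. Hence
$$\limsup_j\|\mathcal Q(\varphi G_j)\|_{L^{1,\infty}}\le C\int_{2B}\|G-\varepsilon(t)+\varepsilon(s)\|_1dx+C(\Lambda(t)-\Lambda(s))(2B).$$
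By (4.10)–(4.11), we also have $\limsup_j\|\mathcal Q(\varphi G_j)\|_{L^2(B)}^2\le C\int_B[G]^2dx$.

Now estimate $\int_BF_j\cdot\mathcal Q(\varphi G_j)$ by Hölder's inequality and the interpolation inequality $\|\cdot\|_{L^{q'}}\le C_q\|\cdot\|_{L^{1,\infty}}^\theta\|\cdot\|_{L^2}^{1-\theta}$. As $1/q+\theta+(1-\theta)/2=1$, we may divide by $|B|$ and shrink $B$ to obtain
$$|\langle F,QG\rangle|\le C_q\|F\|_q[G]^{1-\theta}\big(\|G-\varepsilon(t)+\varepsilon(s)\|_1+\chi(t)-\chi(s)\big)^\theta.$$
This extends to all $F\in L^q$, all $G\in L^2$, and all continuity points $s<t$ of $\chi$. Replacing $G$ by $(t-s)G$ and letting $t\downarrow s$ gives (4.7). ∎

## 5 Rigidity

We fix a point $x$ at which the conclusions of Section 4 hold and write $\nu=\nu_x$. We shall compare all trajectories with one reference trajectory. The rate form of the constitutive law jumps at the yield surface, so we must control how often a trajectory is on that surface while the reference is not, and conversely. This is the purpose of the following lemma.

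**Lemma 5.1.** *Let $I=[t_0,t_1]$. Let $\phi\in W^{1,1}(I;L^2(\nu))$ and $\tilde\phi\in W^{1,1}(I)$ be nonpositive. Let $l\in L^1(I;L^2(\nu))$ and $\tilde l\in L^1(I)$ be nonnegative, with $l\phi=0$ and $\tilde l\tilde\phi=0$. Let $H(t)$ be symmetric operators on $L^2(\nu)$ such that*
$$C_0^{-1}\le H\le C_0,\qquad\|H(t)-H(s)\|\le\int_s^tK\quad(s<t),\qquad\int_IK\le C_0.$$
*Assume that $y=\phi-\tilde\phi$ satisfies $\dot y+H(l-\tilde l)=g$ and $y(t_0)=0$. Then, for every $\alpha>0$,*
$$\int_{\{t:\,\nu(\phi<0)>\alpha^2\}}\tilde l\,dt+\int_{\{t:\,\nu(\phi=0)>\alpha^2\}}|\dot{\tilde\phi}|\,dt\le\frac C\alpha\int_I\|g\|_2\,dt,\tag{5.1}$$
*where $C$ depends only on $C_0$.*

*Proof.* For a closed convex set $\mathcal M\subset L^2(\nu)$ containing $0$, put
$$L(t)=\max\{\langle y(t),\zeta\rangle:\zeta\in\mathcal M,\ \langle H(t)\zeta,\zeta\rangle\le C_0\alpha^2\}\ge0.$$
Let $\zeta$ be the maximizer at time $t$ with the least value of $\langle H\zeta,\zeta\rangle$. Then $\zeta/(1+C_0|\int_s^tK|)$ is admissible at time $s$. It follows that $L$ is absolutely continuous and $\dot L\le\langle\dot y,\zeta\rangle+C_0KL$. Hence
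$$\dot L+\langle H\zeta,l-\tilde l\rangle\le C_0\alpha\|g\|_2+C_0KL,\qquad L(t_0)=0.\tag{5.2}$$
The choice of $\zeta$ also gives the implication
$$\zeta+s\psi\in\mathcal M\text{ for small }s>0,\quad\langle y,\psi\rangle\ge0\quad\Longrightarrow\quad\langle H\zeta,\psi\rangle\ge0.\tag{5.3}$$

First take $\mathcal M=\{\zeta\ge-1\}$. The direction $\psi=l-\tilde l(1+\zeta)$ qualifies for (5.3), because $\langle y,\psi\rangle=-\tilde\phi\,\mathsf El-\tilde l\langle\phi,1+\zeta\rangle\ge0$. So $\langle H\zeta,l-\tilde l\rangle\ge\tilde l\langle H\zeta,\zeta\rangle$. Suppose that $\tilde l>0$ and $\nu(\phi<0)>\alpha^2$. Then $y=\phi$, and either $\langle H\zeta,\zeta\rangle=C_0\alpha^2$, or maximality forces $\zeta=-1$ on $\{\phi<0\}$. In both cases $\langle H\zeta,\zeta\rangle\ge\alpha^2/C_0$. Gronwall's inequality in (5.2) now bounds the first integral in (5.1).

Next take $\mathcal M=\{\zeta\ge0,\ \mathsf E\zeta\le\alpha^2\}$. Then $0\le L\le\alpha^2|\tilde\phi|$, so $\dot L=0$ a.e. on $\{\tilde\phi=0\}$. Where $\tilde\phi<0$ we have $\tilde l=0$, and (5.3) with $\psi=l-\alpha^{-2}(\mathsf El)\zeta$ gives $\langle H\zeta,l\rangle\ge0$. Therefore $\dot L\le C_0\alpha\|g\|_2+C_0KL$ a.e., and $\int_I|\dot L|\le C\alpha\int_I\|g\|_2$. If $P=\nu(\phi=0)>\alpha^2$, the function $\alpha^2P^{-1}1_{\{\phi=0\}}$ is admissible, so $L=-\alpha^2\tilde\phi$. Thus $|\dot L|=\alpha^2|\dot{\tilde\phi}|$ at almost all such times, which bounds the second integral. ∎

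**Proposition 5.2.** *The measure $\nu$ is a Dirac mass, and $\chi\equiv0$.*

*Proof.* Let $t_0$ be the largest time such that almost all trajectories coincide on $[0,t_0]$, and suppose that $t_0<T$. Put $3h_0=R-|b(t_0)|$. By Lemma 4.1(b), on a short interval $I=[t_0,t_1]$ there is an AF trajectory $\tilde X$ with stress $\bar\sigma$ which starts from the common state and satisfies $|\tilde b|\le R-2h_0$.

We write $\delta\sigma=\sigma-\bar\sigma$, $\delta b=b-\tilde b$, and so on. At each time, let $\mathcal B=\{|\delta b|>h_0\}$; outside $\mathcal B$ we have $h\ge h_0$. Put
$$a=1+|\dot{\bar\sigma}|,\quad U=|\dot\sigma|+|\dot b|,\quad l=\dot\lambda1_{\mathcal B^c},\quad\tilde l=\dot{\tilde\lambda},\quad m=\mathsf E(\dot\lambda1_{\mathcal B})+\dot\chi,$$
$$Z^2=\max_I\big(\|\delta\sigma\|_2^2+\|\delta b\|_2^2\big)+\int_Im.$$
By (2.2), $l\le CU$, and all time derivatives of the reference are bounded by $Ca$. Constants in this proof are independent of $t_1$ and of the parameter $\eta$ introduced in Step 3. We show that $Z=0$ if $I$ is short enough.

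**Step 1: relative energy.** We symmetrize the oblique direction $d$ as Lions and Sznitman do for reflected diffusions [12]. For $|n|\le1$ and $|b|\le R-h_0$, define on $\mathbb D$ the operator
$$\mathbb M(n,b)=\mathrm{Id}-\frac{d\otimes d}{|d|^2+1-|n|^2}+\frac{n\otimes n}h.$$
It is Lipschitz in $(n,b)$ and uniformly positive definite, and $\mathbb Md=n$ when $|n|=1$. Let $\tilde{\mathbb M}=\mathbb M(\tilde n,\tilde b)$ and $\mathcal E=\frac12\tilde{\mathbb M}\delta b\cdot\delta b$. Outside $\mathcal B$,
$$\delta\sigma\cdot\delta\dot p-\dot{\mathcal E}=r(l+\tilde l)(1-n\cdot\tilde n)+l\,\delta b\cdot(\mathbb M-\tilde{\mathbb M})d-\tfrac12\dot{\tilde{\mathbb M}}\delta b\cdot\delta b.$$
Since $1-n\cdot\tilde n\ge\frac12|\delta n|^2$, the right-hand side is at least $-C(a+U)|\delta b|^2$. On $\mathcal B$, (2.2) gives $\delta\sigma\cdot\dot p\ge2h_0\dot\lambda-|\dot\sigma|$, while $|\delta\sigma\cdot\dot{\tilde p}|+|\dot{\mathcal E}|\le C(a+U)$. So in both cases
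$$\delta\sigma\cdot\delta\dot p-\dot{\mathcal E}\ge2h_0\dot\lambda1_{\mathcal B}-C(a+U)|\delta b|^2.$$
As $\mathsf E\delta\sigma=0$, we may replace $\dot\varepsilon$ by $\delta\dot\varepsilon$ in (4.4). We conclude that
$$Z^2\le C\int_I\mathsf E\big((a+U)|\delta b|^2\big)dt.\tag{5.4}$$

**Step 2: higher integrability of the rates.** Fix a time for which (4.5)–(4.7) hold. Let $k=n/\sqrt h$ on $\{\phi=0\}\setminus\mathcal B$, and $k=0$ elsewhere. By (2.2), $ln=k(k\cdot\dot\sigma)$.

The operator $\mathcal T\zeta=\zeta+k\cdot Q(k\zeta)$ on scalar functions is symmetric, satisfies $1\le\mathcal T\le C_1$ on $L^2$, and has norm at most $C_1$ on $L^4$. Following Meyers [13], we apply the Riesz–Thorin theorem to $\mathrm{Id}-\mathcal T/C_1$. This gives a rational $q\in(2,4)$, depending only on $C_1$, such that $\mathcal T^{-1}$ is bounded on $L^q$ uniformly in time. We fix this $q$.

Put
$$F=k(k\cdot\dot{\bar\sigma})-\dot{\tilde p},\qquad G=A\xi+ln-\dot{\tilde p}=A\xi+k(k\cdot\xi)+F,\qquad\rho=QG.$$
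The identity $\tilde n\cdot\dot{\bar\sigma}=\dot{\tilde\phi}+\tilde h\tilde l$ gives
$$|F|\le Ca(|\delta n|+|\delta b|)+\tilde l\,1_{\{\phi<0\}}+C|\dot{\tilde\phi}|1_{\{\phi=0\}}.$$
Since $\delta n$ and $\delta b$ are bounded, $\|F\|_q\le CJ$, where
$$J=aZ^{1-\theta}+\tilde l\,\nu(\phi<0)^{1/q}+|\dot{\tilde\phi}|\,\nu(\phi=0)^{1/q}.$$
Up to a constant, $G$ equals $\dot\varepsilon-\dot p1_{\mathcal B}$. Hence (4.5)–(4.7) imply
$$\langle\rho,A\xi\rangle=\langle G,\xi\rangle\le2am-\mathsf E(h\dot\lambda^21_{\mathcal B}),\qquad\|\rho\|_{q'}\le C[G]^{1-\theta}m^\theta.\tag{5.5}$$

By (4.6), $\rho=\xi+Q(k(k\cdot\xi)+F)$. Thus $k\cdot\xi=\zeta_1+\zeta_0$, where $\zeta_1=\mathcal T^{-1}(k\cdot\rho)$ and $\zeta_0=-\mathcal T^{-1}(k\cdot QF)$. In particular $\|\zeta_0\|_q\le CJ$. For some $c_1>0$,
$$(1+c_1)[k\zeta_1]^2\le\|\zeta_1\|_2^2+[k\zeta_1]^2=\langle\rho,k\zeta_1\rangle\le[G][k\zeta_1],$$
so that $\langle\rho,k\zeta_1\rangle\le[G]^2/(1+c_1)$. We insert this and (5.5) into
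$$[G]^2=\langle\rho,A\xi\rangle+\langle\rho,k\zeta_1\rangle+\langle\rho,k\zeta_0+F\rangle.$$
For $W^2=[G]^2+\mathsf E(h\dot\lambda^21_{\mathcal B})$ we obtain $W^2\le Cam+CJm^\theta W^{1-\theta}$, and therefore
$$W\le C\sqrt{am}+C(Jm^\theta)^{1/(1+\theta)}.\tag{5.6}$$

Now $\|\rho\|_2\le CW$ and $\xi=(\rho-Q(k\zeta_1))-Q(k\zeta_0+F)$. Moreover, $|\dot b|\le C|\dot\sigma|$ outside $\mathcal B$, and $|\dot b|^2\le2Rh\dot\lambda^2$ on $\mathcal B$. Consequently,
$$U\le Ca+U_0+U_1,\qquad\|U_0\|_q\le CJ,\quad\|U_1\|_2\le CW,\tag{5.7}$$
with $U_0,U_1\ge0$.

**Step 3: the large rates.** Let $\eta\in(0,1)$, and assume that $a_I:=\int_Ia\le\eta$. Put
$$S=\max\Big\{Z,\Big(\frac1\eta\int_IJ\Big)^{1/(1-\theta)}\Big\},$$
and suppose that $S>0$. The function $K=a+JS^{\theta-1}$ satisfies $\int_IK\le2\eta$ and $J\le KS^{1-\theta}$. Since $\int_Im\le S^2$, Hölder's inequality in (5.6) gives $\int_IW\le C\sqrt\eta\,S$.

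Next, $U_0\le K+K^{1-q/2}U_0^{q/2}$, and the last term has $L^2$-norm at most $CKS$. By (5.7), there is a constant $C_2$ such that $U_*=(U-C_2K)^+$ satisfies
$$\|U_*\|_2\le C(KS+W),\qquad\int_I\|U_*\|_2\le C\sqrt\eta\,S.\tag{5.8}$$
As $\delta b$ is bounded, (5.4) yields
$$Z^2\le C\int_I\big(KZ^2+\|U_*\|_2Z\big)\le C\sqrt\eta\,S^2.\tag{5.9}$$

**Step 4: contact with the yield surface.** Define $\hat n$ and $\hat h$ by
$$(\hat n,\hat h)(t)=(n,h)(t_0)+\int_{t_0}^t(\dot n,\dot h)\,1_{\{U\le2C_2K\}}.$$
Their derivatives are bounded by $CK$. They are therefore bounded, and $\hat h\ge h_0$ if $\eta$ is small. We have $U\le2U_*$ where $U>2C_2K$, so (5.8) gives $\|n-\hat n\|_2+\|h-\hat h\|_2\le CS$. The operators
$$H\zeta=\hat h\zeta+\hat n\cdot Q(\hat n\zeta)$$
satisfy the assumptions of Lemma 5.1, with $CK$ in place of $K$.

Let $\mu=l-\tilde l$ and $y=\phi-\tilde\phi$. From (2.2) and the identity $\xi=\rho-Q(n\mu+\tilde l\,\delta n)$ we obtain $\dot y+H\mu=g$, where
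$$g=(n-\hat n)\cdot\xi-(h-\hat h)\mu+\hat n\cdot\Big(\rho-Q\big((n-\hat n)\mu+\tilde l\,\delta n\big)\Big)+\delta n\cdot\dot{\bar\sigma}-\tilde l\,\delta h-h\dot\lambda1_{\mathcal B}.$$
Since $|\xi|+|\mu|\le C(K+U_*)$, we have $\|g\|_2\le C(KS+W)$. Hence $\int_I\|g\|_2\le CS$.

Each integral in (5.1) is thus bounded by $C\min\{a_I,S/\alpha\}$. We multiply this bound by $\alpha^{-\theta}$ and integrate over $\alpha>0$. As $1/q=(1-\theta)/2$, the result is
$$\int_IJ\le Ca_I^\theta S^{1-\theta}.\tag{5.10}$$

**Step 5: conclusion.** Fix $\eta$ so small that Step 4 applies and (5.9) gives $Z\le S/2$. Then choose $t_1$ so close to $t_0$ that $a_I\le\eta$ and (5.10) bounds the second entry in the definition of $S$ by $S/2$. This contradicts $S>0$. Hence $Z=0$.

It follows that $\sigma$ and $b$ are the same on $I$ for almost all trajectories. So are $\dot\lambda=n\cdot\dot b/h$ and $\dot p$. This contradicts the choice of $t_0$. Therefore $\nu$ is a Dirac mass, and (4.4) gives $\chi\equiv0$. ∎

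## 6 Proof of Theorem 2.4

By Proposition 5.2, for a.e. $x$ the measure $\nu_x$ is concentrated at a single AF trajectory $X(x)=(\sigma,b,p,\lambda)(x,\cdot)$. Hence $X_j\to X$ in measure as maps into $\mathcal C$. By (3.4), $\sigma_j\to\sigma$ and $b_j\to b$ in $L^1(\Omega;C[0,T])$. This proves (ii). The regularity, the initial conditions, and (i) follow from (3.4)–(3.5) and weak convergence.

Since $\chi\equiv0$, the measure $\Lambda(T)$ is singular. The Lipschitz map $\Pi$ has a weak\* derivative $\pi(t)$ for a.e. $t$. By (4.3) and lower semicontinuity,
$$\int_0^T|\pi(t)|(O)\,dt\le\Lambda(T)(O)\tag{6.1}$$
for relatively open $O\subset\overline\Omega$, and then for all Borel sets. So almost all $\pi(t)$ are carried by one Lebesgue null set. The approximate solutions satisfy $\mathcal W_t(\tau)=0$. Integrating in time and passing to the limit, we get $\int_0^t\mathcal W_s(\tau)\,ds=\int\tau\cdot d\Pi(t)$ for $\tau\in C^1(\overline\Omega;\mathbb S)$. This gives (iii).

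It remains to prove (iv). For both the approximate solutions and the limit, the momentum balance gives
$$\int_0^T\mathcal W_t(\sigma)\,dt=-\frac12\Big[\int_\Omega\big(|v-w|^2+A\sigma\cdot\sigma\big)\Big]_0^T+\int_0^T\!\!\int_\Omega\big((f-\dot w)\cdot(v-w)+\sigma\cdot\nabla^sw-\sigma\cdot\dot p\big).$$
The left-hand side vanishes for the approximations. By (4.8) and (4.1),
$$\liminf_j\int_0^T\!\!\int_\Omega\sigma_j\cdot\dot p_j\ge\int_0^T\!\!\int_\Omega\sigma\cdot\dot p+Y\Lambda(T)(\overline\Omega).$$
Weak lower semicontinuity of the energy and (6.1) now yield
$$\int_0^T\mathcal W_t(\sigma(t))\,dt\ge Y\int_0^T|\pi(t)|(\overline\Omega)\,dt.\tag{6.2}$$

For the opposite inequality, fix $t$. Take a finite smooth partition of unity $\{\varphi_i\}$ on $\overline\Omega$ adapted to the Lipschitz boundary. Let $\sigma_{i,k}$ be mollified translates of $\sigma(t)$ which, on $\overline\Omega\cap\operatorname{supp}\varphi_i$, use only values from $\Omega$, with shifts and radii tending to zero. The smooth fields $\tau_k=\sum_i\varphi_i\sigma_{i,k}$ satisfy $|\tau_k^D|\le Y$. They converge to $\sigma(t)$ in $L^2$ together with their divergences. By (iii),
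$$\mathcal W_t(\sigma(t))=\lim_k\mathcal W_t(\tau_k)\le Y|\pi(t)|(\overline\Omega).$$
Together with (6.2), this proves (iv). ∎

## 7 Proof of Theorem 2.5

For a simple wave put $a=-v'/c$, $\tau=\sigma'$, and $\gamma=c^2$. Then (2.4) and $|n|=1$ give
$$a\odot e=A\tau+n,\qquad\tau e=\gamma a,\qquad n\cdot\tau=h.\tag{7.1}$$
In particular, $\gamma|a|^2=A\tau\cdot\tau+h>0$. Differentiating (7.1), we find
$$\gamma'|a|^2=\tau'\cdot(a\odot e)-\tau\cdot(a'\odot e)=h'-2\tau\cdot n'.$$
Since $h'=-h-b\cdot n'$ and $\tau^D=rn'+Rn-b$, this becomes
$$\gamma'|a|^2=b\cdot n'-h-2r|n'|^2.\tag{7.2}$$
If $R\le4r$, the right-hand side is nonpositive, by the computation in (3.3).

Let now $R>4r$ and $e=e_1$. For given $n$ and small $|\gamma|$, the first two equations in (7.1) reduce to $(\mathbb K-\gamma)a=(A^{-1}n)e$. Here the acoustic tensor $\mathbb Ka=(A^{-1}(a\odot e))e$ is symmetric and positive definite. These equations thus determine $a$ and $\tau$ as smooth functions of $(n,\gamma)$, with
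$$\tau(n,0)=-\mathcal Q(e)n,\qquad\partial_\gamma(n\cdot\tau)=|a|^2.$$

Put $n_0=\sqrt2\,e_1\odot e_2$, $n_1=(e_1\otimes e_1-e_2\otimes e_2)/\sqrt2$, and $\tau_1=\mathcal Q(e)n_1$. We have $\mathcal Q(e)n_0=0$. Also $n_1\cdot\tau_1>0$, because $n_1$ is not orthogonal to $e_2\otimes e_2\in\mathbb S_e$. In particular $\tau_1^D\neq0$. For small $\vartheta>0$ choose
$$n=n_0\cos\vartheta+n_1\sin\vartheta,\quad\gamma=\gamma_1\vartheta^2,\quad h=n\cdot\tau,\quad b_\perp=-\tfrac43(\tau^D-hn),\quad b=(R-h)n+b_\perp.$$
Then $b_\perp\cdot n=0$, so $h=R-b\cdot n$, and
$$h=\vartheta^2(2\gamma_1-n_1\cdot\tau_1)+O(\vartheta^3),\qquad b_\perp=\tfrac43\vartheta\tau_1^D+O(\vartheta^2).$$
We fix $\gamma_1>0$ so that $|b_\perp|^2/h\to R+4r$ as $\vartheta\to0$. Since $8r<R+4r<2R$, for small $\vartheta$ we have
$$0<8rh<|b_\perp|^2<2Rh-h^2.\tag{7.3}$$
The last inequality means that $|b|<R$.

Near this state, the implicit function theorem determines $\gamma=\gamma(n,b)>0$ from $n\cdot\tau=R-b\cdot n$. Starting from this state, we solve
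$$rn'=\tau^D-Rn+b,\qquad b'=Rn-b,\qquad\sigma'=\tau,\qquad v'=-\sqrt\gamma\,a,$$
with $\sigma(0)=rn(0)+b(0)$ and $v(0)=0$. The constraint $|n|=1$ is preserved, because $rn\cdot n'=R(1-|n|^2)$. So we obtain a simple wave. At $\lambda=0$ we have $rn'=b_\perp/4$, and (7.2)–(7.3) give
$$\gamma'|a|^2=\frac{|b_\perp|^2}{8r}-h>0.$$
Hence $c'>0$ on some interval $[0,\lambda_1]$. As $a\ne0$, we may also assume that $v(\lambda_1)\ne v(0)$ and $\sigma(\lambda_1)e\ne\sigma(0)e$.

Finally, extend $c^{-1}$ continuously by constants outside $[c(0),c(\lambda_1)]$, and put
$$\lambda(x,t)=c^{-1}\Big(\frac{-x_1}{T-t}\Big).$$
This function is locally Lipschitz for $t<T$ and nondecreasing in $t$, and it solves $\dot\lambda+c(\lambda)\partial_1\lambda=0$. By (2.4), composing the simple wave with it and setting $\dot p=\dot\lambda n$ gives a solution of (1.1)–(1.3) with $f=0$. As $t\to T$, the function $\lambda$ tends to $\lambda_1$ for $x_1<0$ and equals $0$ for $x_1>0$. Thus $v$ and $\sigma e$ develop a jump across $\{x_1=0\}$. ∎

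## References

[1] Y. Akagawa, K. Matsui: A projection method for an elasto-plasticity model with linear kinematic hardening. arXiv:2602.23992.

[2] G. Anzellotti, S. Luckhaus: Dynamical evolution of elasto-perfectly plastic bodies. *Appl. Math. Optim.* 15 (1987), 121–140.

[3] P. J. Armstrong, C. O. Frederick: A mathematical representation of the multiaxial Bauschinger effect. CEGB Report RD/B/N731, 1966.

[4] M. Brokate, P. Krejčí: Wellposedness of kinematic hardening models in elastoplasticity. *RAIRO Modél. Math. Anal. Numér.* 32 (1998), 177–209.

[5] K. Chełmiński: Mathematical analysis of the Armstrong–Frederick model from the theory of inelastic deformations of metals. First results and open problems. *Contin. Mech. Thermodyn.* 15 (2003), 221–245.

[6] K. Chełmiński, P. Neff, S. Owczarek: The Armstrong–Frederick cyclic hardening plasticity model with Cosserat effects. *J. Differential Equations* 256 (2014); arXiv:1304.5801.

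[7] G. Dal Maso, A. DeSimone, M. G. Mora, M. Morini: Time-dependent systems of generalized Young measures. *Netw. Heterog. Media* 2 (2007), 1–36.

[8] G. A. Francfort, M. G. Mora: Quasistatic evolution in non-associative plasticity revisited. *Calc. Var. Partial Differential Equations* 57 (2018).

[9] G. A. Francfort, U. Stefanelli: Quasi-static evolution for the Armstrong–Frederick hardening-plasticity model. *Appl. Math. Res. Express* (2013), 297–344.

[10] C. Gavioli, P. Krejčí: Degenerate diffusion in porous media with hysteresis-dependent permeability. *Discrete Contin. Dyn. Syst.* 45 (2025), 1523–1542.

[11] P. Krejčí: *Hysteresis, Convexity and Dissipation in Hyperbolic Equations.* Gakkōtosho, Tokyo, 1996.

[12] P.-L. Lions, A.-S. Sznitman: Stochastic differential equations with reflecting boundary conditions. *Comm. Pure Appl. Math.* 37 (1984), 511–537.

[13] N. G. Meyers: An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. *Ann. Scuola Norm. Sup. Pisa* 17 (1963), 189–206.

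[14] E. M. Stein: *Singular Integrals and Differentiability Properties of Functions.* Princeton University Press, 1970.

[15] L. Tartar: H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990), 193–230.

[16] R. Temam: *Mathematical Problems in Plasticity.* Gauthier-Villars, Paris, 1985.
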